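\documentclass[headsepline]{scrartcl}
\usepackage{latexsym,amssymb,amsmath}
\def\Ga{{\mathbb G}_{a}}
\def\Gm{{\mathbb G}_{m}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\git{/\!\!/}
\def\Bew{\noindent\textit{Proof. }}
\def\Bewof#1{\noindent\textit{Proof of Theorem \ref{#1}. }}
\def\qed{\hfill$\Box$\medskip}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmdef}{cmdef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Satz}[Lemma]{Theorem}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Bsp}[Lemma]{Example}

\title{On the depth and the singularities of invariant rings of non-reductive groups}
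\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p\ge0$. We determine
the linear algebraic groups $G$ over $K$ for which every finitely generated
invariant ring $K[V]^G$ is Cohen-Macaulay. They are the linearly reductive groups
and, for $p=0$, the groups with one-dimensional unipotent radical. For every other
group, for instance for $\Ga^2$ in characteristic zero, the Cohen-Macaulay defect
of these rings is unbounded. We also determine which singularities finitely
generated invariant rings can have. Up to smooth factors, every normal singularity
occurs, and those occurring for unipotent groups are exactly the normal
quasi-Gorenstein ones.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$, and $G$
is a linear algebraic group over $K$, possibly disconnected, with unipotent radical
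$R_u(G)$. A $G$-module $V$ is a finite dimensional rational representation. If the
invariant ring $K[V]^G$ is finitely generated, we put $V\git G:=\Spec K[V]^G$; using
this symbol always includes the assertion of finite generation. The Cohen-Macaulay
defect of a local or graded ring $R$ is $\cmdef R:=\dim R-\depth R$. A vector group
is a group isomorphic to some $\Ga^n$.

For reductive groups, the following two results tell us when invariant rings are
forced to be Cohen-Macaulay.

\begin{Satz}[Hochster and Roberts \cite{HR}, Boutot \cite{Boutot}]\label{HRB}
If $G$ is linearly reductive, then $K[V]^G$ is Cohen-Macaulay. If $p=0$, the quotient
of an affine variety with rational singularities by a reductive group has rational
singularities, and hence is Cohen-Macaulay.
\end{Satz}

\begin{Satz}[{Kohls \cite[Theorem 1.3]{Kohls}, sharpening Kemper \cite{Kemper}}]\label{KK}
If a reductive group $G$ is not linearly reductive, then some $G$-module $V$ satisfies
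$\cmdef K[V^{\oplus k}]^G\ge k-2$ for all $k\ge1$.
\end{Satz}

Kohls also obtains unbounded defect for connected unipotent groups if $p>0$. These
results say nothing about non-reductive groups in characteristic zero. In the
introduction to his thesis \cite{Thesis}, Kohls reports an unsuccessful search for a
single non-Cohen-Macaulay invariant ring in characteristic zero. He also names the
obstacle to the cohomological method: for a non-reductive group, invariants that
are part of a system of parameters of $K[V]$ need not be so in $K[V]^G$. A second
difficulty is that finite generation has to be proved for each example. It was
recently shown to hold for $\Ga$ in all characteristics by Bunnett \cite{Bunnett},
and to fail for $\Ga^2$ by Tevelev \cite{Tevelev}; we use neither result.

Our first main result settles the question for all groups and all characteristics.

\begin{Satz}\label{MainA}
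For a linear algebraic group $G$ the following are equivalent:

(a) Every finitely generated invariant ring $K[V]^G$ is Cohen-Macaulay.

(b) The defect of the finitely generated invariant rings $K[V]^G$ is bounded.

(c) $G$ is linearly reductive, or $p=0$ and $\dim R_u(G)=1$.
\end{Satz}

One may then ask what is left of Theorem \ref{HRB} for arbitrary groups. By a
\emph{singularity} $(Z,z)$ we mean a closed point $z$ of an irreducible variety $Z$.
We say that it \emph{occurs on} a variety $Y$ if there are a closed point $y\in Y$,
a number $N\ge0$ and an isomorphism of $K$-algebras
\[
\widehat\OO_{Y,y}\cong\widehat\OO_{Z,z}[[t_1,\ldots,t_N]].
\]
A normal singularity is \emph{quasi-Gorenstein} if its canonical module is free; it
need not be Cohen-Macaulay. Our second main result says that normality is the only
local property shared by all invariant rings. It is an instance of Murphy's law in
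the sense of Vakil \cite{Vakil}.

\begin{Satz}\label{MainB}
Let $(Z,z)$ be a singularity, in any characteristic.

(a) It occurs on some $V\git G$ if and only if it is normal. In this case $G$ can be
chosen of the form $\Ga^n\rtimes\Gm$.

(b) It occurs on some $V\git G$ with $G$ unipotent if and only if it is normal and
quasi-Gorenstein. In this case $G$ can be chosen to be a vector group.
\end{Satz}

Here the group depends on the singularity. For complete intersections it does not
have to.

\begin{Satz}\label{MainC}
Let $p=0$ and fix $G$. If $\dim R_u(G)\le1$, then every $K[V]^G$ is finitely generated
and has rational singularities. If $\dim R_u(G)\ge2$, then every normal complete
intersection singularity occurs on $V\git G$ for some $G$-module $V$.
\end{Satz}

The first assertion of Theorem \ref{MainC} is a known consequence of Theorem
\ref{HRB}. We could not decide whether the second one extends to all normal
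quasi-Gorenstein singularities.

The proofs use several classical ideas. For Theorem \ref{MainA} we apply the castling
transformations of Sato and Kimura \cite{SK} to let one fixed vector group stand in
for arbitrarily large Grassmannians. We then collapse a homogeneous vector bundle
(see \cite{Weyman} for this technique) in such a way that the fibres are Jacobians,
using a theorem of Reid \cite{Reid}. For Theorem \ref{MainB} we combine Serre's
construction of vector bundles \cite{Serre} with Newton approximation in the style of
Tougeron \cite{Tougeron} and Elkik \cite{Elkik}. Perturbing equations to high order
was used to construct factorial rings with a given completion by Parameswaran and
Srinivas \cite{PS} and by Brevik and Nollet \cite{BN}. Non-Cohen-Macaulay factorial
rings in characteristic zero go back to Freitag and Kiehl \cite{FK}. We know of no
earlier example that is the invariant ring of a representation.

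\section{The defect of local rings and change of groups}

This section collects the reductions used later. We call an open subset of a variety
\emph{big} if its complement has codimension at least two. Regular functions on a big
open subset of a normal variety extend. We write $\OO(Y)$ for the ring of regular
functions on a variety $Y$ that may not be affine.

\begin{Lemma}\label{local}
Let $R$ be an affine domain and $\wp\subseteq\wp'$ prime ideals. Then
$\cmdef R_\wp\le\cmdef R_{\wp'}$. If $R$ is positively graded with $R_0=K$, then
$\cmdef R_\wp\le\cmdef R$. In particular, if $(Z,z)$ occurs on $V\git G$, then
$\cmdef K[V]^G\ge\cmdef\OO_{Z,z}$.
\end{Lemma}

\Bew Write $R=S/I$ with $S$ a polynomial ring, graded if $R$ is. By the
Auslander-Buchsbaum formula, $\cmdef R_\wp$ is the projective dimension of $R_\wp$ over
the corresponding localization of $S$, minus the height of $I$. The same holds for
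$\cmdef R$ in the graded case. Projective dimension does not grow under localization.
Finally, completing and adjoining variables do not change the defect. \qed

Adding a suitable module makes the singularities of a variety visible in its quotient
by a reductive group.

\begin{Lemma}\label{free}
Let $L\subseteq\SL(E)$ be a reductive group, acting on $\End(E)$ by left
multiplication, and let $Y$ be an affine $L$-variety. Then $K[Y\times\End(E)]^L$ is
finitely generated, and every singularity of $Y$ occurs on its spectrum.
\end{Lemma}

\Bew Finite generation holds by \cite{Nagata}. Inverting the invariant $\det$ gives
the open subset $\Spec K[Y\times\GL(E)]^L$. The map $\GL(E)\to L\backslash\GL(E)$ is a
principal bundle over a smooth affine variety and is trivial in the \'etale topology.
Invariants commute with flat base change, so our open subset is an \'etale locally
trivial bundle over $L\backslash\GL(E)$ with fibre $Y$. \qed

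For a closed subgroup $U$ of $H$ and a $U$-module $V_0$, let $H\times^UV_0$ be the
associated vector bundle over $H/U$. If $W$ is an $H$-module, then
$H\times^U(V_0\oplus W)\cong(H\times^UV_0)\times W$. Taking $H$-invariant functions
gives the transfer principle (see \cite{Grosshans}):
\begin{equation}\label{transfer}
K[V_0\oplus W]^U\cong\bigl(\OO(H\times^UV_0)\otimes K[W]\bigr)^H.
\end{equation}
Together with Lemma \ref{free}, this yields:

\begin{Lemma}\label{induce}
Let $H\subseteq\SL(E)$ be reductive, $U\subseteq H$ a closed subgroup and $V_0$ a
$U$-module such that $R:=\OO(H\times^UV_0)$ is finitely generated. Then
$K[V_0\oplus\End(E)]^U$ is finitely generated, and every singularity of $\Spec R$ occurs
on its spectrum.
\end{Lemma}

For a vector space $U$, let $\Aff(U)=U\rtimes\GL(U)$ be its affine group. The next
result reduces our problems to the invariants of $U$ in $\Aff(U)$-modules.

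\begin{Prop}\label{reduce}
Assume that $R_u(G)\ne1$ and that $G/R_u(G)$ is linearly reductive. Then there is a
vector space $U\ne0$ with the following property. For every $\Aff(U)$-module $V$ with
$K[V]^U$ finitely generated, there is a $G$-module $V'$ such that every singularity of
$V\git U$ occurs on $V'\git G$. If $p=0$ and $\dim R_u(G)\ge2$, one can take
$\dim U\ge2$.
\end{Prop}

\Bew Put $G_u:=R_u(G)$ and $L:=G/G_u$. The homomorphisms $G_u\to\Ga$ form a nonzero
subspace $M$ of $K[G_u]$, on which $L$ acts by conjugation. If $p=0$, put $M_0:=M$.
This is the dual of the abelianization of the nilpotent Lie algebra of $G_u$, so
$\dim M_0\ge2$ if $\dim G_u\ge2$. If $p>0$, the $p$-th powers of elements of $M$ form a
submodule $M^p$. It is proper, because a nonconstant function is not a $p^r$-th power
for all $r$. By linear reductivity we can choose a finite dimensional submodule
$M_0\ne0$ with $M_0\cap M^p=0$.

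Let $U:=M_0^*$, and let $\varepsilon:G_u\to U$ be the $G$-equivariant homomorphism given
by evaluation. It is surjective. Otherwise a nonzero additive polynomial on $U$ would
vanish on its image. For $p=0$ such a polynomial is an element of $M_0$, which is
absurd. For $p>0$ we would get $\sum_{i\ge j}\ell_i^{p^i}=0$ in $K[G_u]$ with
$\ell_i\in M_0$ and $\ell_j\ne0$. Taking $p^j$-th roots gives $\ell_j\in M^p$, a
contradiction.

The inflation-restriction sequence \cite[I.6.6]{Jantzen}
\[
H^1(G,U)\to H^1(G_u,U)^L\to H^2(L,U)=0
\]
shows that $\varepsilon$ extends to a cocycle $g:G\to U$. Sending $\sigma\in G$ to
$u\mapsto\sigma u+g_\sigma$ defines a homomorphism $G\to\Aff(U)$ that maps $G_u$ onto
$U$. Thus $V$ becomes a $G$-module with $K[V]^{G_u}=K[V]^U$. Embed $L$ into some
$\SL(E)$ and put $V':=V\oplus\End(E)$. Then $K[V']^G=(K[V]^U\otimes K[\End(E)])^L$, and
Lemma \ref{free} applies. \qed

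\section{Invariant rings with unbounded Cohen-Macaulay defect}

In this section $U$ is a vector space of dimension $n\ge1$ and $\Gamma:=\Aff(U)$. We
regard $U$ and $U^*$ as $\Gamma$-modules through $\GL(U)$. Let $B_0:=K\oplus U$, where
$(u,\sigma)\in\Gamma$ acts by $(\lambda,v)\mapsto(\lambda,\sigma v+\lambda u)$. The
inclusion $\tau_0:U\to B_0$ is $\Gamma$-equivariant. Its stabilizer in $\SL(B_0)$ is $U$,
and its orbit is the big open set of injective maps in $\Hom(U,B_0)$. In any
characteristic this identifies $\SL(B_0)/U$ with that open set. So \eqref{transfer} gives
\begin{equation}\label{roberts}
K[V]^U\cong K[V\oplus\Hom(U,B_0)]^{\SL(B_0)}\quad\mbox{for every $\SL(B_0)$-module $V$.}
\end{equation}
This is enough to handle positive characteristic by the method of Kohls, who uses the
case $n=1$ in \cite[Section 5]{Kohls}.

\begin{Prop}\label{charp}
Let $p>0$ and $k\ge2$. There is a $\Gamma$-module $V$ such that $K[V]^U$ is finitely
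generated and $\cmdef K[V]^U\ge k-2$.
\end{Prop}

\Bew We use \cite[Theorem 3.2(a)]{Kohls}. It states that $\cmdef K[V]^H\ge k-2$ if $H$
is reductive and a nonzero class in $H^1(H,K[V])$ is annihilated by $k$ invariants
that are part of a homogeneous system of parameters of $K[V]$.

Let $D$ be the $\GL(B_0)$-module of linear maps from $S^p(B_0)$ to its submodule of
$p$-th powers that vanish on this submodule. By \cite[Proposition 4.2 and
Corollary 4.5]{Kohls} there is a cocycle $g:\GL(B_0)\to D$ that is non-trivial on
$H:=\SL(B_0)$. Let $\tilde D$ be the corresponding extension of $K$ by $D$, and
$V:=D^*\oplus\tilde D^{\oplus k}$. By \cite[proof of Theorem 4.7]{Kohls}, the class of $g$
in $H^1(H,K[V])$ is nonzero and is annihilated by $k$ linearly independent invariant
linear forms. This remains true after adding the summand $\Hom(U,B_0)$ to $V$. Now
\eqref{roberts} proves the claim, and $V$ is a $\Gamma$-module since
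$\Gamma\subseteq\GL(B_0)$. \qed

Now let $p=0$ and $n\ge2$. We construct infinitely many replacements for $\tau_0$.

\begin{Def}\label{adm}
Let $A,B$ be $\Gamma$-modules of dimensions $a\ge1$ and $b\ge a+2$, let $T$ be $U$ or
$U^*$, and let $\tau:A\to B\otimes T$ be $\Gamma$-equivariant. The group
$H:=\SL(A)\times\SL(B)$ acts on $X:=\Hom(A,B\otimes T)$, and $U$ maps into the stabilizer
$H_\tau$. We call $(A,B,T,\tau)$ \emph{admissible} if $U\to H_\tau$ is an isomorphism and
$H\tau$ is a big open subset of $X$.
\end{Def}

Given such a quadruple, put $F:=B\otimes T$, and let $\mathcal G\subseteq\bigwedge^aF$ be
the variety of nonzero decomposable vectors. It is the $\Gm$-bundle over the
Grassmannian $\Gr(a,F)$ associated with $\OO(-1)$.

\begin{Prop}\label{castling}
(a) If $(A,B,T,\tau)$ is admissible, then $\tau$ is injective. If $\omega$ spans
$\bigwedge^a\tau(A)$, then $U\to\SL(B)$ is an isomorphism onto the stabilizer of $\omega$,
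and $\SL(B)\omega$ is a big open subset of $\mathcal G$.

(b) There are admissible quadruples with $a$ arbitrarily large.
\end{Prop}

\Bew (a) The injective maps form a nonempty $H$-stable open subset of $X$, so it contains
$H\tau$. After choosing a volume form on $A$, this subset is an $\SL(B)$-equivariant
principal $\SL(A)$-bundle over $\mathcal G$, and we may assume that $\tau$ lies over
$\omega$. Hence $H\tau$ is the full preimage of $\SL(B)\omega$, and $H_\tau$ projects
isomorphically onto $\SL(B)_\omega$. This proves (a).

(b) The quadruple $(K,B_0,U^*,\tau_0)$ is admissible, as $\dim B_0=n+1\ge3$. Given an
admissible quadruple, let $C:=F/\tau(A)$, and view the projection $F\to C$ as a
$\Gamma$-equivariant map $\tau':B\to C\otimes T^*$. We claim that $(B,C,T^*,\tau')$ is
admissible. First, $\dim C=nb-a\ge b+2$. The non-surjective maps have codimension
$a+1\ge2$ in $\Hom(F,C)$. Volume forms on $F$ and $C$ determine a generator of
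$\bigwedge^a\ker q$ for each surjection $q:F\to C$. This makes the surjections an
$\SL(B)$-equivariant principal $\SL(C)$-bundle over $\mathcal G$, and we may assume that
$\tau'$ lies over $\omega$. So the orbit of $\tau'$ under $\SL(B)\times\SL(C)$ is the preimage
of $\SL(B)\omega$, which is big and open. Its stabilizer contains the image of $U$ and
projects isomorphically onto $\SL(B)_\omega\cong U$. This proves the claim, and (b)
follows by iteration. \qed

The defect will come from the following classical fact.

\begin{Satz}[Reid \cite{Reid}, Desale and Ramanan \cite{DR}]\label{reid}
Over an algebraically closed field of characteristic zero, let $a\ge2$. The linear
subspaces of dimension $a-1$ in a smooth complete intersection of two quadrics in
$\PP^{2a+1}$ are parametrized by the Jacobian of a hyperelliptic curve of genus $a$.
\end{Satz}

\begin{Satz}\label{jacobian}
Let $p=0$, and let $(A,B,T,\tau)$ be admissible with $a\ge2$. Put
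\[
W:=(S^2F^*)^{\oplus2}\oplus(F^*)^{\oplus(nb-2a-2)},
\]
and let $V_0\subseteq W$ consist of the tuples of forms that vanish on $\tau(A)$. Then
$V:=V_0\oplus\End(B)$ is a $\Gamma$-module, $K[V]^U$ is finitely generated, and
\[
\cmdef K[V]^U\ge a-1 .
\]
\end{Satz}

\Bew Note that $nb\ge2a+4$, and that $V_0$ is $\Gamma$-stable because $\tau(A)$ is. The
incidence variety
\[
\mathcal I:=\{(\Lambda,w)\in\Gr(a,F)\times W:\ w|_\Lambda=0\}
\]
is a vector bundle over $\Gr(a,F)$, so it is smooth and irreducible. The projection
$\mathcal I\to W$ is projective, and $\OO(1)$ is relatively ample. Let $\mathcal J$ be
its generic fibre, a smooth variety over $K(W)$. The generic linear forms cut out a
subspace of dimension $2a+2$ in $F$, in whose projective space the two generic quadrics
have smooth intersection. By Theorem \ref{reid}, $\mathcal J$ becomes an abelian variety
of dimension $a$ over the algebraic closure of $K(W)$. In particular,
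$H^0(\mathcal I,\OO(m))=0$ for $m<0$.

Let $\mathcal I^\times$ be the pull-back of $\mathcal I$ to $\mathcal G$. By Proposition
\ref{castling}(a), $\SL(B)\times^UV_0$ is a big open subset of $\mathcal I^\times$. Hence
\[
R:=\OO(\SL(B)\times^UV_0)=\OO(\mathcal I^\times)=\bigoplus_{m\ge0}H^0(\mathcal I,\OO(m)).
\]
This is the section ring of an ample line bundle on a projective $W$-scheme, so it is
finitely generated.

The localization $R\otimes_{K[W]}K(W)$ is the section ring of $(\mathcal J,\OO(1))$. It has
dimension $a+1$. Its second local cohomology at the irrelevant ideal is
$\bigoplus_{m\in{\mathbb Z}}H^1(\mathcal J,\OO(m))$, which contains
$H^1(\mathcal J,\OO)\ne0$. So $R$ has a local ring of dimension $a+1$ and depth at most
two. By Lemma \ref{local} some closed point of $\Spec R$ has defect at least $a-1$. Now
apply Lemmas \ref{induce} and \ref{local}. \qed

\Bewof{MainA} Assume (c). For linearly reductive groups, (a) is Theorem \ref{HRB}. Let
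$p=0$ and $R_u(G)\cong\Ga$. As in Seshadri's proof of Weitzenb\"ock's theorem
\cite{Seshadri}, the action of $\Ga$ on $V$ extends to $\SL_2$, and \eqref{roberts} gives
$K[V]^{\Ga}\cong K[V\oplus K^2]^{\SL_2}$. By Theorem \ref{HRB}, this finitely generated
ring has rational singularities, and so does its ring of invariants $K[V]^G$ under the
reductive group $G/R_u(G)$. This proves (a). Clearly (a) implies (b).

Suppose that (c) fails. If $G/R_u(G)$ is not linearly reductive, then Theorem \ref{KK} for
this quotient shows that (b) fails. Otherwise $R_u(G)\ne1$, and $\dim R_u(G)\ge2$ if
$p=0$. Choose $U$ by Proposition \ref{reduce}. There are $\Aff(U)$-modules $V$ with
$K[V]^U$ finitely generated and of arbitrarily large defect, by Proposition \ref{charp} if
$p>0$, and by Proposition \ref{castling}(b) and Theorem \ref{jacobian} if $p=0$.
Proposition \ref{reduce} and Lemma \ref{local} show that (b) fails. \qed

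\section{Perturbing the equations of a singularity}

To prescribe a singularity, we will perturb its equations in a large linear family. The
following statement of finite determinacy shows that this does not change it. The method
is that of \cite{Tougeron,Elkik}. We give a proof because we need the exponent $\nu$ to be
independent of the number of parameters.

\begin{Prop}\label{determinacy}
Let $P$ be the local ring of $K^n$ at a point. Let $I,J$ be proper ideals such that $P/I$
is regular at all primes not containing $J$. Let $f$ be a row of generators of $I$, and
$\rho$ a matrix whose columns generate the relations among them. Then there is a $\nu\ge1$
with the following property. If $Q=\widehat P[[t_1,\ldots,t_N]]$ for any $N$, and $f',\rho'$
are matrices over $Q$ with
\[
f'\rho'=0,\qquad f'\equiv f,\quad\rho'\equiv\rho\pmod{(t_1,\ldots,t_N)J^\nu Q},
\]
then $Q/(f')\cong(\widehat P/I\widehat P)[[t_1,\ldots,t_N]]$.
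\end{Prop}

\Bew Let $x_1,\ldots,x_n$ be coordinates centred at the point, let $\rho$ have size
$m\times l$, and put $\bar P:=P/I$. Differentiating $f\rho=0$ shows that
\[
\bar P^n\stackrel{\partial}{\longrightarrow}\bar P^m\stackrel{\cdot\rho}{\longrightarrow}\bar P^l,
\qquad\partial(\xi):=\sum_i\xi_i\frac{\partial f}{\partial x_i},
\]
is a complex. The kernel of the second map is $\Hom(I/I^2,\bar P)$. The conormal sequence
splits where $\bar P$ is regular, so the homology is killed by a power of $J$. By the
Artin-Rees lemma there is a $c\ge1$ such that for all $j\ge0$
\begin{equation}\label{AR}
J^{j+c}\bar P^l\cap\bar P^m\rho\subseteq(J^j\bar P^m)\rho,\qquad
J^{j+c}\bar P^m\cap\ker(\cdot\rho)\subseteq\partial(J^j\bar P^n).
\end{equation}
Put $\nu:=2c+1$. The ring $\bar Q:=Q/IQ$ is flat over $\bar P$, so \eqref{AR} also holds
over $\bar Q$. From now on we compute in $\bar Q$.

For $k\ge\nu$ we construct vectors $\eta_k$ with entries in $J^{c+1}$ such that
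$\epsilon:=f'(x+\eta_k,t)$ has entries in $J^k$. We start with $\eta_\nu=0$. Given $\eta_k$,
the inequality $\nu-1\ge c+1$ yields
\[
\rho'(x+\eta_k,t)\equiv\rho,\qquad
\frac{\partial f'}{\partial x_i}(x+\eta_k,t)\equiv\frac{\partial f}{\partial x_i}\pmod{J^{c+1}}.
\]
Since $f'\rho'=0$, the entries of $\epsilon\rho$ lie in $J^{k+c+1}$. By the first inclusion in
\eqref{AR}, $\epsilon\rho=\epsilon'\rho$ for some $\epsilon'$ with entries in $J^{k+1}$. By the
second, $\epsilon-\epsilon'=\partial(\xi)$ for some $\xi$ with entries in
$J^{k-c}\subseteq J^{c+1}$. Put $\eta_{k+1}:=\eta_k-\xi$. As $2(k-c)\ge k+1$, Taylor
expansion gives
\[
f'(x+\eta_{k+1},t)\equiv\epsilon-\partial(\xi)=\epsilon'\equiv0\pmod{J^{k+1}}.
\]

The $\eta_k$ converge to a vector $\eta$ with entries in the square of the maximal ideal, and
$f'(x+\eta,t)=0$. So $x\mapsto x+\eta$ defines a surjection $\alpha:Q/(f')\to\bar Q$ of
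$K[[t]]$-algebras. Modulo $(t)$ it is a surjective endomorphism of the noetherian ring
$\widehat P/I\widehat P$, hence bijective. Since $\bar Q$ is flat over $K[[t]]$, we get
$\ker\alpha=(t)\ker\alpha$, and $\ker\alpha=0$ by Nakayama's lemma. \qed

\section{Invariant rings with prescribed singularities}

In this section $p$ is arbitrary. We first show that the functions on a vector bundle over a
big open cone always form an invariant ring. The action is modelled on Nagata's
\cite{Nagata14}. The rings in question are the factorial closures of symmetric algebras,
studied for instance in \cite{MS}.

\begin{Lemma}\label{linearize}
Let $\Gm\times\Gm$ act on a vector space $X=X_1\oplus X_2$ by scaling the two summands. Let
$X^0\subseteq X\setminus\{0\}$ be a stable open subset that is big in $X$, and $\mathcal V$ an
equivariant vector bundle on $X^0$. Then there are a vector group $U$, with a linear action of
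the second factor $\Gm$, and a $(U\rtimes\Gm)$-module $V$ such that
$K[V]^U\cong\OO(\mathcal V)$, compatibly with this $\Gm$.
\end{Lemma}

\Bew Let $S:=K[X]$. Since $X^0$ is big, the sections of $\mathcal V$ form a finitely
generated bigraded $S$-module $M$. Grade it by total degree. For large $r$, the truncation
$M_{\ge r}$ is generated by $M_r$ and has linear relations \cite{EG}. So with
\[
U:=\ker(S_1\otimes M_r\to M_{r+1})\subseteq\Hom(X,M_r)
\]
the sequence $U\otimes S\to M_r\otimes S\to M_{\ge r}\to0$ is exact. Let $U$ act linearly on
$V:=X\oplus M_r$ by $u\cdot(x,b):=(x,b+u(x))$. The natural action of $\Gm$ on $V$ normalizes
this action. As $0\notin X^0$, evaluation $X^0\times M_r\to\mathcal V$ is a $\Gm$-equivariant
surjection of vector bundles, and its fibres are the $U$-orbits. It has local sections, so
$\OO(\mathcal V)=\OO(X^0\times M_r)^U=K[V]^U$. \qed

Next we place a given singularity on a cone of codimension two, up to normalization.

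\begin{Lemma}\label{model}
Let $(Z,z)$ be a normal singularity that is not smooth. There are a vector space $X$, closed
cones $0\in\Sigma\subseteq C\subseteq X$ and a point $o\in\Sigma$ with the following
properties, where $I\subseteq S:=K[X]$ is the ideal of $C$.

(a) $C$ has pure codimension two and $\Sigma$ has codimension at least four. The scheme
$C\setminus\Sigma$ is Gorenstein, and it is smooth near $o$.

(b) $\widehat\OO_{C,o}$ is a domain with normalization $\widehat\OO_{Z,z}[[u]]$.

(c) If $(Z,z)$ is quasi-Gorenstein, then one homogeneous element generates
$\Omega:=\Ext^2_S(S/I,S)$ on $X\setminus\Sigma$.
\end{Lemma}

\Bew We may assume that $Z$ is normal and projective, of dimension $d\ge2$. We first choose a
reduced projective scheme $Z^+$ of pure dimension $d$ that contains a neighbourhood of $z$ in
$Z$ as an open subset. It will have an open subset $Z^0$, smooth near $z$, that is locally a
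hypersurface in a smooth variety and satisfies $\dim(Z^+\setminus Z^0)\le d-2$. If $(Z,z)$ is
not quasi-Gorenstein, take $Z^+:=Z$ and its smooth locus $Z^0:=Z^{\rm reg}$.

In the quasi-Gorenstein case we also arrange that $\omega_{Z^0}$ is the restriction of a very
ample line bundle on $Z^+$. Let $s$ be a section of a line bundle $\mathcal L$ on a scheme.
The \emph{double} along $s$ is the subscheme $w(w-s)=0$ of the total space of $\mathcal L$. By
adjunction, the double of a Gorenstein scheme is Gorenstein, and its canonical sheaf is the
pull-back of $\omega\otimes\mathcal L$.

Fix a very ample $\OO(1)$ on $Z$, and use the same symbol for its pull-backs. For large $e$
there is a section $s$ of $\mathcal Hom(\omega_Z,\OO(e))$ that generates this sheaf at $z$. Let
$D\not\ni z$ be its Weil divisor, and put
\[
Z_1:=\Spec_Z\{(g,h)\in\OO_Z^2:\ g-h\in\OO_Z(-D)\}.
\]
This scheme is reduced and finite over $Z$. Over $Z^{\rm reg}$ it is the double along $s$, so
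there its canonical sheaf is $\OO(e)$. Choose $l\ge1$ such that $\OO(e+l)$ is very ample on
$Z_1$, and choose $s'\in H^0(Z,\OO(l))$ vanishing neither at $z$ nor on a component of $D$. Let
$Z^+$ be the double of $Z_1$ along $s'$, and $Z^0$ the preimage of
$Z^{\rm reg}\setminus(D\cap\{s'=0\})$. Then $\omega_{Z^0}\cong\OO(e+l)$. This bundle is very
ample on $Z^+$: its sections include those from $Z_1$ and the products $wx$ with
$x\in H^0(Z,\OO(e))$, and together these give an embedding. The map $Z^+\to Z$ is a local
isomorphism at each point over $z$, and we call one of these points $z$ again.

Embed $Z^+$ in a projective space of dimension at least $d+3$, using $\OO(e+l)$ in the
quasi-Gorenstein case. Let $\pi:Z^+\to\PP^{d+2}$ be a general linear projection. It is finite.
Meeting the centre of projection is a condition of codimension $d+2$ on a line. The pairs of
distinct points of $Z^+$ form a family of dimension $2d$, the tangent directions at points of
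$Z^0$ a family of dimension $2d-1$, and the pairs containing $z$ a family of dimension $d$.
Therefore $\pi^{-1}(\pi(z))=\{z\}$, and there is a closed subset $\bar\Sigma\subseteq\pi(Z^+)$ of
dimension at most $d-2$, containing $\pi(Z^+\setminus Z^0)$, over whose complement $\pi$ is a
closed immersion.

Let $C$ and $\Sigma$ be the affine cones over $\pi(Z^+)$ and $\bar\Sigma$, and let $o\ne0$ lie
over $\pi(z)$. Then (a) holds. The ring $\OO_{Z,z}$ is the normalization of the local ring of
$\pi(Z^+)$ at $\pi(z)$. Normalization commutes with completion, so (b) follows.

In case (c), the sheaf defined by $\Omega$ on $\PP^{d+2}\setminus\bar\Sigma$ is a twist of the
canonical sheaf of $\pi(Z^+)$, hence a twist of its structure sheaf. So $\Omega$ has a
homogeneous generating section over $X\setminus\Sigma$. For a homogeneous regular sequence
$g_1,g_2\in I$ we have $\Omega\cong\Hom_S(S/I,S/(g_1,g_2))$ up to a shift. The ring $S/(g_1,g_2)$
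has depth at least two along $\Sigma$, so the section extends to an element of $\Omega$. \qed

\Bewof{MainB} Invariant rings are normal. If $G$ is unipotent, it has no non-trivial
characters, so $K[V]^G$ is factorial and its canonical module is free. Both properties pass to
a singularity occurring on $V\git G$. This proves necessity.

For sufficiency we may assume that $z$ is not a smooth point. Take the data of Lemma
\ref{model}, put $X^0:=X\setminus\Sigma$, and let $J$ be the ideal of $\Sigma$.

\smallskip\noindent\emph{Step 1: A determinantal description of $C$.}
Choose $q$ homogeneous elements of the same degree that generate $\Omega=\Ext^1_S(I,S)$ on $X^0$.
We take $q=1$ in the quasi-Gorenstein case and $q\ge2$ otherwise. They define an extension of
graded modules (we omit degree shifts)
\[
0\to S^q\stackrel{\phi}{\longrightarrow}E\stackrel{\psi}{\longrightarrow}I\to0.
\]
On $X^0$ the ideal $I$, and hence $E$, has projective dimension at most one. Moreover
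$\Ext^1_S(E,S)$ vanishes there, being the cokernel of $\Hom_S(S^q,S)\to\Omega$. So $E$ is locally
free of rank $q+1$ on $X^0$.

On the big open set $X\setminus C$ the sequence trivializes $\bigwedge^{q+1}E$, and the
trivialization extends to $X^0$. Since $\OO(X^0)=S$, we obtain an alternating multilinear map
$\det:E^{q+1}\to S$ with
\begin{equation}\label{det}
\det(\phi(e_1),\ldots,\phi(e_q),v)=\psi(v)\quad\mbox{for all }v\in E,
\end{equation}
where $e_1,\ldots,e_q$ is the basis of $S^q$. Choose generators $v_1,\ldots,v_m$ of $E$, a matrix
$\mu$ whose columns generate their relations, and an $m\times q$ matrix $\tilde\phi$ lifting
$\phi$. Then $f:=(\psi(v_j))_j$ generates $I$, and the columns of $\rho:=(\mu\mid\tilde\phi)$
generate the relations of $f$. Let $\nu$ be given by Proposition \ref{determinacy} for these data
at the point $o$.

\smallskip\noindent\emph{Step 2: The invariant ring.}
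Put $\phi_0:=\phi$, and let $\phi_1,\ldots,\phi_N$ be homogeneous generators of
$J^\nu\Hom_S(S^q,E)$. They generate $\Hom_S(S^q,E)$ on $X^0$. For $t\in K^{N+1}$ write
$\phi_t:=\sum_{i=0}^Nt_i\phi_i$. Then
\[
\mathcal W:=\{(x,[a],t)\in X^0\times\PP^{q-1}\times K^{N+1}:\ \phi_t(x)a=0\}
\]
is a vector bundle of rank $N-q$ over $X^0\times\PP^{q-1}$, so $\dim\mathcal W=\dim X+N-1$. Let
$Y^0\subseteq X^0\times K^{N+1}$ be the closed subvariety on which $\phi_t(x)$ is not injective.
Locally on $X^0$, the map $t\mapsto\phi_t(x)$ is a split linear surjection onto the
$(q+1)\times q$ matrices. Hence $\mathcal W\to Y^0$ is a smooth base change of the usual
desingularization of the variety of such matrices of rank less than $q$. In particular it is
projective and birational.

Let $Y'$ be the closure of $Y^0$ in $X\times K^{N+1}$, and $Y$ the normalization of $Y'$. The
complement $Y'\setminus Y^0$ lies in $\Sigma\times K^{N+1}$, which has dimension at most
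\[
(\dim X-4)+(N+1)=\dim Y-2 .
\]
So the preimage of $Y^0$ is big in $Y$, and $\OO(\mathcal W)=K[Y]$ is finitely generated.

Scaling $x$ by $\lambda$ and $t_i$ by $\lambda^{-\deg\phi_i}$ preserves $\mathcal W$. If $q=1$,
then $\mathcal W$ is an equivariant vector bundle on $X^0$, and Lemma \ref{linearize} with $X_2=0$
gives $K[Y]\cong K[V]^U$. If $q\ge2$, let $\mathcal V$ be the pull-back of $\mathcal W$ to the big
open subset $X^0\times(K^q\setminus\{0\})$ of $X\oplus K^q$, and let a second $\Gm$ scale $a$.
Then Lemma \ref{linearize} gives $K[Y]=\OO(\mathcal V)^{\Gm}\cong K[V]^{U\rtimes\Gm}$.

\smallskip\noindent\emph{Step 3: The singularity.}
By \eqref{det}, $Y^0$ contains $(C\setminus\Sigma)\times\{(1,0,\ldots,0)\}$. So
$y':=(o,(1,0,\ldots,0))$ lies on $Y'$. Let $Q$ be the completed local ring of $X\times K^{N+1}$ at
$y'$. Lift each $\phi_i$ with $i\ge1$ to a matrix $\tilde\phi_i$ with entries in $J^\nu$, and put
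\[
\phi':=\phi_t/t_0,\qquad
f'_j:=\det(\phi'(e_1),\ldots,\phi'(e_q),v_j),\qquad
\rho':=\Bigl(\mu\ \Big|\ \tilde\phi+\sum_{i\ge1}\frac{t_i}{t_0}\tilde\phi_i\Bigr).
\]
Since $\det$ is multilinear and alternating, $f'\rho'=0$. Also $f'\equiv f$ and
$\rho'\equiv\rho$ modulo $(t_1,\ldots,t_N)J^\nu$. By Proposition \ref{determinacy},
\[
Q/(f')\cong\widehat\OO_{C,o}[[t_0-1,t_1,\ldots,t_N]].
\]
This is a domain of dimension $\dim Y'$. The $f'_j$ vanish on $Y^0$, so $\widehat\OO_{Y',y'}$ is a
quotient of this domain. It has the same dimension, so the two rings are equal. Passing to
normalizations and using Lemma \ref{model}(b), we find that the completed local ring of $Y$ at the
point over $y'$ is $\widehat\OO_{Z,z}[[u,t_0-1,t_1,\ldots,t_N]]$. Thus $(Z,z)$ occurs on $Y$.

Finally, the group in (b) is also of the form required in (a) after adding a trivially acting
factor $\Gm$. \qed

\section{Singularities and examples for a fixed group in characteristic zero}

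Let $p=0$. Although $H$ has a big open orbit in the space $X$ of Definition \ref{adm}, the other
orbits have many moduli. This gives room for an arbitrary singularity.

\begin{Lemma}\label{moduli}
Let $(A,B,T,\tau)$ be admissible and $r\le a-3$. Put $\tilde H:=\GL(A)\times\GL(B)\times\GL(T)$.
Then $X$ contains a smooth, locally closed, $\tilde H$-stable subvariety $X'$ with a smooth
$\tilde H$-invariant morphism $X'\to K^r$.
\end{Lemma}

\Bew Identify the vector space $A$ with a subspace of $B$. Choose a basis $e_1,\ldots,e_a$ of $A$
and independent vectors $v,v'\in T$. For pairwise distinct $\lambda_1,\ldots,\lambda_a\in K$,
define $x_\lambda\in X$ by $e_i\mapsto e_i\otimes(v+\lambda_iv')$. These points form an irreducible
family $\Phi$ of dimension $a$. Contracting $x_\lambda$ with $\xi\in T^*$ gives a non-injective map
$A\to B$ exactly when $\xi$ kills one of the vectors $v+\lambda_iv'$. Hence the orbit of
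$x_\lambda$ determines the set $\{\lambda_i\}$ up to a M\"obius transformation. So every orbit meets
$\Phi$ in dimension at most three.

By Rosenlicht's theorem \cite{Rosenlicht}, a dense stable open subset of the closure of
$\tilde H\Phi$ has a geometric quotient. This subset meets $\Phi$, so the quotient has dimension at
least $a-3$. Choose $r$ algebraically independent invariant rational functions, and shrink the
subset using generic smoothness. \qed

\Bewof{MainC} The first assertion was shown in the proof of Theorem \ref{MainA}. For the second,
Proposition \ref{reduce} reduces us to finding, for $\dim U\ge2$, an $\Aff(U)$-module $V$ such that
the given singularity $(Z,z)$ occurs on $V\git U$.

We may assume that $z$ is not smooth and that $Z$ is normal and closed in $K^r$. Choose an
admissible quadruple with $a\ge r+3$, and $X'\to K^r$ as in Lemma \ref{moduli}. After translating
$Z$, the point $z$ is the image of some $x\in X'$. Let $Z'$ be the connected component through $x$
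of the preimage of $Z$. It is normal and $\tilde H$-stable, and $\widehat\OO_{Z',x}$ is a power
series ring over $\widehat\OO_{Z,z}$. Let $c$ be the codimension of $Z'$ in $X$. Let $\Sigma$ be the
closure in $X$ of the singular locus of $Z'$; it has codimension at least $c+2$. The ideals
$I,J\subseteq K[X]$ of $\overline{Z'}$ and $\Sigma$ are $\tilde H$-stable.

Choose $f=(f_1,\ldots,f_c)$ in $I$ generating $I$ at $x$, and let $\rho$ be the matrix of Koszul
relations. Take $\nu$ from Proposition \ref{determinacy}. Let $W_0$ be a finite dimensional
$\tilde H$-submodule of $I+J^\nu$ that generates this ideal and contains the $f_i$. Its common zero
set is $\Sigma$. Put $W:=W_0^{\oplus c}$, and consider the subscheme
\[
Y:=\{(x',w)\in X\times W:\ w_1(x')=\cdots=w_c(x')=0\}.
\]
Over $X\setminus\Sigma$ it is a vector bundle of corank $c$, and the rest of it, $\Sigma\times W$, has
codimension at least $c+2$ in $X\times W$. So $Y$ is an irreducible complete intersection that is
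regular in codimension one. It is therefore normal.

The dense orbit $H\tau$ misses $\Sigma$, and its preimage is big in $Y$. This preimage is
$H\times^UV_0$, where $V_0:=\{w\in W:w(\tau)=0\}$. The group $\Aff(U)$ acts through $\tilde H$ and
fixes $\tau$, so $V:=V_0\oplus\End(A\oplus B)$ is an $\Aff(U)$-module. By Lemma \ref{induce}, every
singularity of $Y$ occurs on $V\git U$.

It remains to look at the point $(x,f)\in Y$. If $(g_j)$ is a basis of $W_0$, the local equations of
$Y$ are $f_i+\sum_jt_{ij}g_j$, with coordinates $t_{ij}$ on $W$ centred at $f$. Near $x$ we have
$g_j\in(f)+J^\nu$. So the row of equations has the form $f(1+M)+h$, where $M$ has entries in $(t)$
and $h$ has entries in $(t)J^\nu$. Multiplying by $(1+M)^{-1}$ gives equations $f'\equiv f$ modulo
$(t)J^\nu$. Their Koszul relations $\rho'$ satisfy the same congruence with $\rho$. By Proposition
\ref{determinacy}, $\widehat\OO_{Y,(x,f)}\cong\widehat\OO_{Z',x}[[t]]$, so $(Z,z)$ occurs on $Y$. \qed

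We close with the size of the examples for the smallest possible group.

\begin{Bsp}
Let $p=0$ and $U=\Ga^2$. The recursion in Proposition \ref{castling} produces
$(a,b)=(1,3),(3,5),(5,7),\ldots$ For each odd $a\ge3$, Theorem \ref{jacobian} thus gives an explicit
module $V$ with finitely generated invariant ring and
\[
\dim V=4a^2+23a+32,\qquad\cmdef K[V]^{\Ga^2}\ge a-1 .
\]
For $a=3$ this is a representation of dimension $137$ whose invariant ring is factorial and has
Cohen-Macaulay defect at least two.
\end{Bsp}

We have made no attempt to minimize this dimension.

\begin{thebibliography}{99}

\bibitem{Boutot} J.-F. Boutot. Singularit\'es rationnelles et quotients par les groupes
r\'eductifs. {\em Invent. Math.}, 88:65--68, 1987.

\bibitem{BN} J. Brevik and S. Nollet. Local Picard groups. arXiv:1110.1867, 2011.

\bibitem{Bunnett} D. Bunnett. Weitzenb\"ock's theorem in arbitrary characteristic.
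arXiv:2611.34749, 2026.

\bibitem{DR} U. V. Desale and S. Ramanan. Classification of vector bundles of rank 2 on
hyperelliptic curves. {\em Invent. Math.}, 38:161--185, 1976.

\bibitem{EG} D. Eisenbud and S. Goto. Linear free resolutions and minimal multiplicity.
{\em J. Algebra}, 88:89--133, 1984.

\bibitem{Elkik} R. Elkik. Solutions d'\'equations \`a coefficients dans un anneau hens\'elien.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 6:553--603, 1973.

\bibitem{FK} E. Freitag and R. Kiehl. Algebraische Eigenschaften der lokalen Ringe in den Spitzen
der Hilbertschen Modulgruppen. {\em Invent. Math.}, 24:121--148, 1974.

\bibitem{Grosshans} F. D. Grosshans. {\em Algebraic homogeneous spaces and invariant theory}.
Lecture Notes in Mathematics 1673, Springer, 1997.

\bibitem{HR} M. Hochster and J. L. Roberts. Rings of invariants of reductive groups acting on
regular rings are Cohen-Macaulay. {\em Advances in Math.}, 13:115--175, 1974.

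\bibitem{Jantzen} J. C. Jantzen. {\em Representations of algebraic groups}. Second edition,
American Mathematical Society, 2003.

\bibitem{Kemper} G. Kemper. A characterization of linearly reductive groups by their invariants.
{\em Transform. Groups}, 5:85--92, 2000.

\bibitem{Kohls} M. Kohls. On the depth of invariant rings of infinite groups. arXiv:0711.4740, 2007.

\bibitem{Thesis} M. Kohls. {\em \"Uber die Tiefe von Invariantenringen unendlicher Gruppen}.
Dissertation, Technische Universit\"at M\"unchen, arXiv:0711.4730, 2007.

\bibitem{MS} A. Marcelo and P. Schenzel. Non-Cohen-Macaulay unique factorization domains in small
dimensions. {\em J. Symbolic Comput.}, 46:609--621, 2011.

\bibitem{Nagata14} M. Nagata. On the 14-th problem of Hilbert. {\em Amer. J. Math.}, 81:766--772, 1959.

\bibitem{Nagata} M. Nagata. Invariants of a group in an affine ring. {\em J. Math. Kyoto Univ.},
3:369--377, 1963/1964.

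\bibitem{PS} A. J. Parameswaran and V. Srinivas. A variant of the Noether-Lefschetz theorem: some
new results on unique factorisation domains. {\em J. Algebraic Geom.}, 3:81--115, 1994.

\bibitem{Reid} M. Reid. {\em The complete intersection of two or more quadrics}. Ph.D. thesis,
Cambridge, 1972.

\bibitem{Rosenlicht} M. Rosenlicht. Some basic theorems on algebraic groups. {\em Amer. J. Math.},
78:401--443, 1956.

\bibitem{SK} M. Sato and T. Kimura. A classification of irreducible prehomogeneous vector spaces
and their relative invariants. {\em Nagoya Math. J.}, 65:1--155, 1977.

\bibitem{Serre} J.-P. Serre. Sur les modules projectifs. {\em S\'eminaire Dubreil-Pisot},
expos\'e 2, 1960/61.

\bibitem{Seshadri} C. S. Seshadri. On a theorem of Weitzenb\"ock in invariant theory.
{\em J. Math. Kyoto Univ.}, 1:403--409, 1962.

\bibitem{Tevelev} J. Tevelev. Hilbert's 14th problem for $\Ga\times\Ga$. arXiv:2612.09366, 2026.

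\bibitem{Tougeron} J.-C. Tougeron. Id\'eaux de fonctions diff\'erentiables I.
{\em Ann. Inst. Fourier}, 18:177--240, 1968.

\bibitem{Vakil} R. Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces.
{\em Invent. Math.}, 164:569--590, 2006.

\bibitem{Weyman} J. Weyman. {\em Cohomology of vector bundles and syzygies}. Cambridge University
Press, 2003.

\end{thebibliography}
\end{document}
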